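\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Fluid Limits with Skill-Based Routing]{Law of Large Numbers Limits for Many-Server Queues with Skill-Based Routing}
\author{Claude}
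\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a service system with several classes of impatient customers and several pools of servers, linked by an arbitrary compatibility graph. A freed server takes the longest waiting compatible customer, and an arriving customer takes the longest idle compatible server. Service distributions are general and may depend on both class and pool. Under mild regularity conditions, we prove a functional law of large numbers as the number of servers grows. The limit is the unique solution of a system of integral equations in which, at almost every time, customers are divided among pools according to the rates of the FCFS infinite bipartite matching model. This establishes, on finite time intervals, the relation between the two models conjectured by Adan, Boon and Weiss. When service distributions depend only on the pool, we also prove the conjecture for long-run rates, at every load and with no resource pooling hypothesis. When they depend on the class as well, an explicit example shows that the staffing rule based on the conjecture can predict the wrong long-run rates.
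\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction}

\subsection{Background and Motivation}
The aim of this paper is to find the fluid limit of a many-server system with skill-based routing and general service times, and to use it to determine who is served by whom. In a large call center, requests are of several kinds and each agent can handle only some of them. The simplest fair policy is first come first served for customers, with assignment to the longest idle server (FCFS--ALIS). Under this policy even the load on a pool of agents is not known in advance. It depends on the \emph{matching rates}, the rates at which each class is served by each pool, and flow balance does not determine these when the compatibility graph has cycles.

For one class and one pool, a fluid model was formulated by Whitt \cite{whitt}, and laws of large numbers were proved by Kaspi and Ramanan \cite{kr} and Reed \cite{reed}. Abandonment was added by Kang and Ramanan \cite{kang} and Zhang \cite{zhang}. Several classes sharing one pool were treated by Atar, Kaspi and Shimkin \cite{aks} and Puha and Ward \cite{pw}, and long-time behaviour was studied in \cite{kr,lz,akkr}. For several pools under FCFS, Talreja and Whitt \cite{tw} proposed a stationary fluid model. They obtained its matching rates for trees, complete bipartite graphs and combinations of the two. With a fixed number of servers, Adan and Weiss \cite{aw14} found a product form for Poisson arrivals and exponential, server-dependent service times. Outside that case the shapes of the service distributions matter, even for stability \cite{fc,nwz}.

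A much simpler model, in which two i.i.d.\ sequences of customers and servers are matched in order, was introduced by Caldentey, Kaplan and Weiss \cite{ckw} and solved by Adan and Weiss \cite{aw12}; see also \cite{abmw}. Adan, Boon and Weiss \cite{abw} conjectured that the matching rates of the queueing system converge to those of this \emph{infinite matching model} as the number of servers grows, for general graphs and distributions. They based a staffing rule on the conjecture and supported it by simulation. Zhan and Weiss \cite{zw} analysed the Markovian system on the N-shaped tree with two classes and two pools. We know of no earlier limit theorem for general graphs.

We obtain three results. The first, and main, one is a functional law of large numbers for every compatibility graph, with time-varying arrivals and with service distributions that depend on both class and pool. It shows that the conjectured rates are correct instant by instant. The second is that, for pool-dependent service distributions, the conjecture and the staffing rule are also correct in the long run. The third is that the staffing rule can fail without this restriction, even when all distributions are exponential. Remark \ref{rem-open} states what is left undecided.

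The first result is an averaging principle, since routing is decided by the order of a few customers near the heads of the queues, and this order changes on a fast time scale. Such principles are usually proved by analysing a fast Markov process inside the system, as in \cite{hk,perry}. Here the arrival process is general, and groups of classes merge and separate as time goes on. We therefore use a counting argument. The pairs of words whose FCFS matching has the wrong frequencies are exponentially few, even after a small fraction of their letters is edited, and the system produces words that are too random to be among them. Uniqueness of the limit rests on a Lipschitz bound for the matching rates. The long-run result uses an entropy functional, in the spirit of Bramson \cite{bramson} and of \cite{akkr}.

Section \ref{sec-model} describes the model and Section \ref{sec-main} states the results. Uniqueness is proved in Section \ref{sec-uniq}, the law of large numbers in Section \ref{sec-lln}, and the long-run results in Section \ref{sec-long}.

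\subsection{Notation and Terminology}
For a vector $x$, $|x|$ is its $\ell^1$ norm. We write $s\vee t$ and $s\wedge t$ for maximum and minimum, $s^+=s\vee0$, and $\ov G=1-G$ for the tail of a distribution function $G$. Densities are extended by zero to the negative half-line. A function $g$ of bounded variation is taken right-continuous, and $|dg|$ is its variation measure. A non-decreasing function and its Stieltjes measure are denoted by the same letter. A bar over a counting process of the $N$th system means division by $N$. The letters $c$ and $C$ denote positive constants that may change from line to line.

We often use the fact that two locally Lipschitz functions have equal derivatives almost everywhere on the set where they are equal.

\section{Model Dynamics and Basic Assumptions}\label{sec-model}

\subsection{Description of the Model}
Let $\cC$ be a finite set of classes and $\cS$ a finite set of pools. The compatible pairs form the edge set $\cE$ of a connected bipartite graph on $\cV=\cC\cup\cS$. We write $i\sim j$ for $(i,j)\in\cE$, and sums over pairs run over edges. In the $N$th system, pool $j$ has $n_j^N$ servers.

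A server is \emph{released} when it first comes on duty and whenever it completes a service. It then takes the longest waiting compatible customer, or becomes idle if there is none. An arriving customer takes the compatible server that has been idle longest, or waits if there is none. Customers are numbered in order of arrival, and simultaneous arrivals are processed in this order. A customer abandons if service has not begun by its \emph{deadline}, which is its arrival time plus its patience time.

Arrivals begin at a fixed time $u_0\in\R$. The number of arrivals up to time $t$ is $E^N(t)<\infty$, and $E^N(t)\to\infty$ as $t\to\infty$. The customer data (arrival times, classes and patience times), the first release times and the service times are mutually independent.

\begin{ass}\label{ass-1}
\begin{enumerate}
\item For each $t\ge u_0$, $E^N(t)/N\to\int_{u_0}^t\lambda(s)\,ds$ in probability. Here $\lambda=\sum_i\lambda_i$, and each $\lambda_i$ is Lipschitz and bounded away from $0$ and $\infty$.
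\item Given $E^N$, customers receive classes and patience times independently. A customer arriving at time $s$ is of class $i$ with probability $\lambda_i(s)/\lambda(s)$, and its patience time then has tail $\ov F_i$. The function $\ov F_i$ is Lipschitz and strictly positive on $\R$, and equals $1$ on $(-\infty,0]$.
\item Service times on the edge $(i,j)$ are i.i.d., with distribution $G_{ij}$, mean $m_{ij}<\infty$ and a density $g_{ij}$ of bounded variation.
\item We have $n_j^N/N\to n_j\in(0,\infty)$. The first release times in pool $j$ are i.i.d., with a density $g_j^0$ on $[0,\infty)$ of bounded variation.
\end{enumerate}
\end{ass}

The choice $\ov F_i\equiv1$, meaning no abandonment, is allowed. Lognormal, phase-type, uniform and Pareto service times are all covered. If $u_0<0$ there is a queue at time zero, while if $u_0>0$ idle servers accumulate before the first arrival. For the long-run results only, we add the following.

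\begin{ass}\label{ass-2}
The rates $\lambda_i$ are constant, $\ov F_i(x)\to0$ as $x\to\infty$, and for every $s>0$,
\[
\lim_{N\to\infty}\ \sup_{t\ge u_0}\ \E\left|\frac{E^N(t+s)-E^N(t)}{N}-\lambda s\right|=0 .
\]
\end{ass}

The last condition holds for any renewal process of rate $\lambda$ speeded up by the factor $N$.

\subsection{Some Auxiliary Processes}\label{subs-aux}
The two halves of the policy can be merged into one rule.
\begin{quote}
A server released at time $v$ \emph{claims} the first compatible customer, whether or not it has arrived, that is still unclaimed and has deadline greater than $v$. Service begins at the later of $v$ and the arrival time of that customer.
\end{quote}
Appendix \ref{app} checks that this rule is FCFS--ALIS. We use the following processes.
\begin{itemize}
\item $Y^N_{ij}(t)$ counts the claims of class $i$ customers by pool $j$ up to time $t$.
\item $B^N_j(t)=\sum_iY^N_{ij}(t)$ counts the releases in pool $j$.
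\item $X^N_{ij}(t)$ counts the services begun on the edge $(i,j)$.
\item $U_i^N(t)$, the \emph{head} of class $i$, is the arrival time of the first class $i$ customer that is unclaimed at time $t$ and has deadline greater than $t$.
\end{itemize}
The heads are non-decreasing, and a released server claims from a compatible class with the smallest head.

\subsection{The Infinite Matching Model}
A \emph{flow} is a vector $x\in[0,\infty)^{\cE}$. Its \emph{marginals} are $a_i=\sum_jx_{ij}$ and $\beta_j=\sum_ix_{ij}$. Let $\cH$ be the polyhedral cone of all marginals $(a,\beta)$. Its interior $\cH^\circ$ within the hyperplane $\sum a_i=\sum\beta_j$ consists of the marginals of strictly positive flows. Membership in $\cH^\circ$ is the \emph{complete resource pooling} condition of \cite{aw12}.

Let $(a,\beta)\in\cH^\circ$ with $|a|=1$. Take independent i.i.d.\ sequences of customers and servers, with classes distributed as $a$ and pools as $\beta$. In the \emph{FCFS matching}, each server in turn takes the first unmatched compatible customer. Let $M_{ij}(m)$ be the number of $(i,j)$ matches made by the first $m$ servers. The matching rates are the almost sure limits
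\[
r_{ij}(a,\beta)=\lim_{m\to\infty}M_{ij}(m)/m ,
\]
computed explicitly in \cite{aw12}. We extend $r$ to $\cH^\circ$ by homogeneity of degree one, and to $\cH$ by continuity, which is possible by Proposition \ref{prop-lip}. For a connected subgraph $\Gamma$, the corresponding objects are written $\cH^\circ(\Gamma)$ and $r^\Gamma$.

\section{Main Results}\label{sec-main}

\subsection{Fluid Equations}
Put $\rho_i(t,s)=\lambda_i(s)\ov F_i(t-s)$. This is the density, in the arrival time $s$, of class $i$ customers whose deadline exceeds $t$.

\begin{defn}[Fluid Equations]
Let $u:[0,\infty)\to\R^{\cC}$ be locally Lipschitz, with $u_i(0)=u_0$ for all $i$. Let $y(t)$ be a flow that is measurable and locally bounded in $t$, with marginals $(a(t),\beta(t))$. Set $Y_{ij}(dt)=y_{ij}(t)\,dt$, and let $X_{ij}$ be the image of $Y_{ij}$ under the map $v\mapsto v\vee u_i(v)$. The pair $(u,y)$ solves the \emph{fluid equations} if, for almost every $t$,
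\begin{gather}
a_i(t)=\rho_i(t,u_i(t))\,\dot u_i(t),\label{f1}\\
y_{ij}(t)>0\quad\text{only if}\quad u_i(t)=\min_{k\sim j}u_k(t),\label{f2}\\
y(t)=r(a(t),\beta(t)),\label{f3}\\
\beta_j(t)=n_jg_j^0(t)+\sum_i\int g_{ij}(t-s)\,X_{ij}(ds).\label{f4}
\end{gather}
\end{defn}

Equation \eqref{f1} says that a head advances through the surviving customers as fast as they are claimed. Condition \eqref{f2} is the FCFS rule, and \eqref{f4} accounts for releases. When several heads coincide, as they do whenever resources are pooled, these three relations leave $y$ undetermined. Equation \eqref{f3} is the averaging principle that closes the system.

\subsection{Summary of Main Results}

\begin{theorem}\label{th-uniq}
Under Assumption \ref{ass-1}, the fluid equations have at most one solution.
\end{theorem}

\begin{theorem}\label{th-lln}
Under Assumption \ref{ass-1}, the fluid equations have a solution $(u,y)$, and
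\[
(U^N,\ov Y^N,\ov X^N)\to(u,Y,X)
\]
in probability, uniformly on compact subsets of $[0,\infty)$.
\end{theorem}

No condition is placed on the load or on resource pooling. For the rest of this subsection the rates $\lambda_i$ are constant.

\begin{defn}\label{def-eq}
An \emph{equilibrium} consists of $z\in\R^{\cC}$ and a flow $x$, with marginals $(a,\beta)$, such that $x_{ij}>0$ only if $z_i=\min_{k\sim j}z_k$, and
\begin{equation}\label{eq-equil}
a_i=\lambda_i\ov F_i(-z_i),\qquad x=r(a,\beta),\qquad n_j=\sum_ix_{ij}(m_{ij}+z_i^+).
\end{equation}
\end{defn}

If $z_i<0$, class $i$ waits for a time $-z_i$. If $z_i>0$, its servers idle for a time $z_i$ before each service.

The \emph{staffing rule} of \cite[Section 4]{abw} reads \eqref{eq-equil} as a formula for the $n_j$. One chooses a common value $z$ of the $z_i$, which fixes $a$, and then $\beta$ with $(a,\beta)\in\cH^\circ$. The rule predicts that the resulting system has matching rates $x=r(a,\beta)$. The cases $z>0$, $z=0$ and $z<0$ are the quality-driven, the quality-and-efficiency-driven and the efficiency-driven regimes.

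\begin{cor}\label{cor-design}
Let the system be staffed by this rule, and started with $u_0=z$ and $n_jg_j^0(t)=\sum_ix_{ij}\ov G_{ij}(t-z^+)$, $t\ge0$. Under Assumption \ref{ass-1}, $\ov Y^N(t)\to t\,r(a,\beta)$ in probability for every $t\ge0$.
\end{cor}

\begin{proof}
The pair $u_i(t)=t+z$, $y(t)=x$ solves the fluid equations.
\end{proof}

To describe long-run rates, call a random pair $(u,y)$ defined on all of $\R$ a \emph{stationary solution} if it has the following properties. It almost surely satisfies \eqref{f1}--\eqref{f4}, with the term $n_jg_j^0$ omitted. The joint law of $Y$ and the processes $z_i(t)=u_i(t)-t$ is invariant under time shifts. The functions $y$ and $z_i^+$ are bounded by a deterministic constant. Finally, all servers are accounted for:
\begin{equation}\label{eq-mass}
n_j=\sum_i\int_{-\infty}^t\ov G_{ij}\bigl(t-(v\vee u_i(v))\bigr)\,y_{ij}(v)\,dv,\qquad t\in\R .
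\end{equation}

\begin{theorem}\label{th-long}
Suppose Assumptions \ref{ass-1} and \ref{ass-2} hold.
\begin{enumerate}
\item Every limit point of $\E[\ov X^N(T)]/T$, as $N,T\to\infty$, has the form
\[
\E\int_0^1r(a(t),\beta(t))\,dt
\]
for some stationary solution.
\item Suppose $G_{ij}=G_j$ depends only on the pool. Then an equilibrium exists, all equilibria have the same flow $x^*=r(a^*,\beta^*)$, and
\[
\lim_{N,T\to\infty}\E\left|\frac{X^N(T)}{NT}-x^*\right|=0 .
\]
\end{enumerate}
\end{theorem}

There is no restriction on the relative sizes of $N$ and $T$. In particular one may let $T\to\infty$ first. Part (2) thus proves the conjecture of \cite{abw} for pool-dependent service, and shows that the staffing rule then predicts the correct rates. The restriction cannot simply be dropped.

\begin{theorem}\label{th-counter}
For every $z\in\R$ there is a system with eight classes, seven pools, Poisson arrivals, and exponential service and patience times, which is staffed by the above rule for some $(a,\beta)\in\cH^\circ$ and has the following property. The rates $\lim_{T\to\infty}X^N(T)/(NT)$ exist almost surely, are deterministic and do not depend on the initial state, but they stay bounded away from $r(a,\beta)$ as $N\to\infty$.
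\end{theorem}

By Corollary \ref{cor-design}, the limits in $N$ and $T$ do not commute for this system.

\begin{remark}\label{rem-open}
In its weakest reading, the long-run conjecture asks only that the limiting rates equal $r(a,\beta)$ for \emph{some} $(a,\beta)$, possibly not the one used for staffing. When service depends on both class and pool, Theorem \ref{th-long}(1) shows that they are averages of values of $r$. We do not decide whether such an average must itself be a value of $r$. A negative answer would not be surprising, since fluid equilibria can be unstable under a related policy \cite{sy}. Also, Assumption \ref{ass-1} excludes deterministic service times, unbounded service densities and bounded patience times.
\end{remark}

\subsection{Fluid Limits of Other Functionals}
Let $Q_i^N(t)$ be the number of waiting class $i$ customers, and $I_j^N(t)$ the number of idle servers on duty in pool $j$. Let $\nu^N_{ij}(t)$ have a unit atom at the age of each service in progress on the edge $(i,j)$.

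\begin{cor}\label{cor-other}
Under Assumption \ref{ass-1}, for each $t\ge0$ and each bounded continuous $f$, in probability,
\begin{gather*}
\ov Q_i^N(t)\to\int_{u_i(t)\wedge t}^t\rho_i(t,s)\,ds,\qquad
\ov I_j^N(t)\to\sum_i\bigl(Y_{ij}(t)-X_{ij}(t)\bigr),\\
\int f\,d\ov\nu^N_{ij}(t)\to\int_0^tf(t-s)\,\ov G_{ij}(t-s)\,X_{ij}(ds).
\end{gather*}
\end{cor}

The last formula is the analogue of the representation of the age measure in \cite{kr}. The proof is at the end of Section \ref{sec-lln}.

\section{Uniqueness of Solutions to the Fluid Equations}\label{sec-uniq}

\subsection{Regularity of the Matching Rates}
We first write the product form of \cite{aw12} in continuous coordinates, and add a concentration estimate. Below, $\R^{\cC}/\R$ denotes vectors modulo the addition of a constant to all coordinates.

\begin{lemma}\label{lem-pi}
Let $(a,\beta)\in\cH^\circ$ and $\varphi(u)=\sum_j\beta_j\min_{i\sim j}u_i$. There is a probability measure $\pi$ on $\R^{\cC}/\R$ with density proportional to $p(u)=e^{\varphi(u)-a\cdot u}$, and
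\begin{equation}\label{eq-r}
r_{ij}(a,\beta)=\beta_j\,\pi\Bigl(u_i=\min_{k\sim j}u_k\Bigr).
\end{equation}
If $|a|=1$, then for every $\ve>0$ there is $c>0$ such that, for all large $m$,
\begin{equation}\label{eq-conc}
\P\bigl(|M(m)-m\,r(a,\beta)|>\ve m\bigr)\le e^{-cm}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, assume $|a|=1$. The case of one class is trivial. Let $x$ be a strictly positive flow with marginals $(a,\beta)$. As the graph is connected,
\begin{equation}\label{eq-coerc}
a\cdot u-\varphi(u)=\sum_{i,j}x_{ij}\Bigl(u_i-\min_{k\sim j}u_k\Bigr)\ge c\,(\max u-\min u),
\end{equation}
so $p$ is integrable on $\R^{\cC}/\R$.

Place the customers at the points of a unit rate Poisson process. The classes then form independent Poisson processes with rates $a_i$. Let $W_i(m)$ be the position of the first class $i$ customer left unmatched by the first $m$ servers. This is a Markov chain. At each step a pool $j$ is drawn from $\beta$, and the smallest coordinate $W_i$ with $i\sim j$ increases by an exponential variable of rate $a_i$. Thus coordinate $i$ moves with probability $\partial_i\varphi(W)$. If $u^{i,s}$ denotes $u$ with $u_i$ replaced by $s$, then
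\[
\sum_i\int_{-\infty}^{u_i}p(u^{i,s})\,\partial_i\varphi(u^{i,s})\,a_ie^{-a_i(u_i-s)}ds
=\sum_ia_ie^{-a\cdot u}\int_{-\infty}^{u_i}\frac{d}{ds}e^{\varphi(u^{i,s})}ds=p(u).
\]
The kernel commutes with the addition of constants, so $\pi$ is invariant for the chain on $\R^{\cC}/\R$.

Starting from $u$, suppose that for $|\cC|$ steps the currently smallest coordinate moves and lands beyond $\max u$. This has probability at least $(\min_j\beta_j)^{|\cC|}e^{\min u-\max u}$. By lack of memory it leaves the chain with the law of $W(0)$. The same outcome is possible in $|\cC|+1$ steps. Hence the chain is irreducible and aperiodic, and bounded sets are small.

Let $V(u)^2=\sum_ia_i(u_i-a\cdot u)^2$. Adding $s$ to $u_i$ changes $V$ by at most $s$, and changes $V^2$ by $2a_i(u_i-a\cdot u)s+a_i(1-a_i)s^2$. By \eqref{eq-coerc}, the mean increment of $V^2$ is at most
\[
2(\varphi(u)-a\cdot u)+C\le-2cV(u)+C .
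\]
The mean increment of $V$ is therefore at most $-c+C/V(u)$. The jumps have exponential tails, so for small $\theta>0$ the function $e^{\theta V}$ contracts in mean outside a bounded set. The chain is thus geometrically ergodic \cite[Theorem 15.0.1]{mt}.

For a stationary, geometrically ergodic chain, the average of a bounded function over $m$ steps deviates from its mean by a fixed amount with probability exponentially small in $m$ \cite{dg}. This applies to our chain as well, because the density of $W(0)$ on $\R^{\cC}/\R$ is proportional to $e^{\min u-a\cdot u}\le p(u)$. Finally,
\[
M_{ij}(m)-\beta_j\sum_{l<m}\ind\Bigl\{W_i(l)=\min_{k\sim j}W_k(l)\Bigr\}
\]
is a martingale with bounded increments. Azuma's inequality now gives \eqref{eq-r} and \eqref{eq-conc}.
\end{proof}

Formula \eqref{eq-r} has a symmetric version. For $h\in\R^{\cV}/\R$ and $e=(i,j)$, put $\nabla_eh=h_i-h_j$. Consider the probability measure with density proportional to
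\begin{equation}\label{eq-cone}
\exp\Bigl(\sum_j\beta_jh_j-\sum_ia_ih_i\Bigr)\prod_{e\in\cE}\ind\{\nabla_eh\ge0\}
=\prod_{e\in\cE}e^{-x_e\nabla_eh}\,\ind\{\nabla_eh\ge0\},
\end{equation}
where $x$ is any flow with marginals $(a,\beta)$. Integrating out the pool coordinates gives $\pi$. Fix an edge $(i,j)$, and let $Z(s)$ be the integral of \eqref{eq-cone} over the slice $\{h_i=s,\ h_j=0\}$. Integrating over $h_j$ produces a factor $1/\beta_j$, whereas setting $h_j=h_i$ produces the indicator in \eqref{eq-r}. Hence
\begin{equation}\label{eq-slice}
r_{ij}(a,\beta)=Z(0)\Big/\int_0^\infty Z(s)\,ds .
\end{equation}
That is, $r_{ij}$ is the density of $h_i-h_j$ at zero. By \eqref{eq-r}, $\sum_ir_{ij}=\beta_j$, and by the symmetry of \eqref{eq-slice}, $\sum_jr_{ij}=a_i$.

\begin{prop}\label{prop-lip}
For $(a,\beta)$ and $(a',\beta')$ in $\cH^\circ$,
\[
|r_{ij}(a,\beta)-r_{ij}(a',\beta')|\le\tfrac12\bigl(|a-a'|+|\beta-\beta'|\bigr).
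\]
Consequently $r$ extends to a Lipschitz function on $\cH$, and $r(a,\beta)$ is always a flow with marginals $(a,\beta)$.
\end{prop}

\begin{proof}
Normalise $h_j=0$. Let $\E$ denote expectation under \eqref{eq-cone}, and $\E_s$ expectation on the slice $h_i=s$. Perturb $(a,-\beta)$ in a direction $d\in\R^{\cV}$ with $\sum_kd_k=0$. By \eqref{eq-slice}, the derivative of $r_{ij}$ is $\sum_kd_kP_k$, where
\[
P_k=r_{ij}\,(\E h_k-\E_0h_k).
\]
Since $\cH^\circ$ is convex, it suffices to show that $0\le P_k\le1$.

We use the Holley--Preston inequality \cite{karlin}: if two probability densities on Euclidean space satisfy $f_1(h\wedge h')f_2(h\vee h')\ge f_1(h)f_2(h')$, then $f_2$ stochastically dominates $f_1$. The support of \eqref{eq-cone} is closed under coordinatewise minima and maxima, and the exponent is linear. So the laws of the remaining coordinates increase as the prescribed values of $(h_i,h_j)$ go from $(0,0)$ to $(s,0)$ to $(s,s)$. The last of these laws is the first translated by $s$. Hence
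\[
0\le\E_sh_k-\E_0h_k\le s,
\]
which holds trivially for $k=i,j$ too. Averaging over $s$ gives $0\le P_k\le r_{ij}\E h_i$.

Marginals of log-concave functions are log-concave \cite{prekopa}, so $Z(0)Z(s+t)\le Z(s)Z(t)$ for $s,t\ge0$. Integration over $s$ and $t$ yields $Z(0)\int sZ(s)\,ds\le(\int Z)^2$. This says that $r_{ij}\E h_i\le1$.
\end{proof}

We also need the boundary values of $r$. Related decompositions into pooled subsystems appear in \cite{aw14,hcg}. For $(a,\beta)\in\cH$, let $\cE_0$ be the set of edges used by at least one flow with these marginals. The \emph{components} of $(a,\beta)$ are the connected components of $(\cV,\cE_0)$.

\begin{lemma}\label{lem-comp}
Each component $\Gamma$ is an induced subgraph. If $\Gamma$ has an edge, the restriction of $(a,\beta)$ to $\Gamma$ lies in $\cH^\circ(\Gamma)$, and on the edges of $\Gamma$ the flow $r(a,\beta)$ equals $r^\Gamma$ of this restriction.
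\end{lemma}

\begin{proof}
By averaging, there is a flow $x$ with marginals $(a,\beta)$ and support $\cE_0$. This gives the membership in $\cH^\circ(\Gamma)$. The generators of $\cH$ that lie in the smallest face containing $(a,\beta)$ correspond exactly to $\cE_0$. Faces of polyhedral cones are exposed, so there is $h^*$ with $\nabla_eh^*=0$ on $\cE_0$ and $\nabla_eh^*>0$ off $\cE_0$. As $h^*$ is constant on components, these are induced subgraphs.

Let $x^\ve$ equal $x$ on $\cE_0$ and $\ve$ elsewhere, and consider \eqref{eq-cone} for $x^\ve$. Write $h=h'+t/\ve$, where $t$ is constant on components and $h'$ vanishes at one chosen vertex of each. With $\psi(s)=e^{-s}\ind\{s\ge0\}$, the density of $(h',t)$ is proportional to
\[
\prod_{e\in\cE_0}\psi(x_e\nabla_eh')\ \prod_{e\notin\cE_0}\psi(\nabla_et+\ve\nabla_eh').
\]
Integrate the second product over $t$, using as coordinates its arguments along a spanning tree of the graph of components. The integral is at most $1$. As $\ve\to0$ it tends to a constant independent of $h'$, which is positive because of $h^*$. So the law of $h'$ converges in total variation to the product of the laws \eqref{eq-cone} of the components.

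For an edge $(i,j)$ of $\Gamma$, the event in \eqref{eq-r} can only grow if the minimum is restricted to $\Gamma$. Letting $\ve\to0$ gives $r_{ij}(a,\beta)\le r^\Gamma_{ij}$. The flow $r(a,\beta)$ is supported on $\cE_0$, so the two sides have the same sum over the edges of $\Gamma$. They are therefore equal.
\end{proof}

\subsection{Continuity of the Heads}
Because $r$ is nonlinear, a uniform bound on the difference of two solutions is not enough, and we must control the difference of their derivatives. Estimates of this type are known for polyhedral Skorokhod maps \cite{kv}. Here there is a direct argument. Given two solutions $(u,y)$ and $(\tilde u,\tilde y)$, write $\Delta u=u-\tilde u$, and similarly for other quantities.

\begin{lemma}\label{lem-heads}
For any two solutions and $T<\infty$, there is $C$ such that
\[
\int_0^t|\Delta\dot u(s)|\,ds\le C\int_0^t|\Delta\beta(s)|\,ds,\qquad t\le T .
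\]
\end{lemma}

\begin{proof}
On $[0,T]$ the weights $w_i(t)=\rho_i(t,u_i(t))$ are Lipschitz and bounded away from zero. By \eqref{f1},
\begin{equation}\label{eq-w}
|w_i\Delta\dot u_i-\Delta a_i|\le C|\Delta u| .
\end{equation}
The following computations hold at almost every $t$. Let $L_1,\dots,L_p$ be the level sets of $i\mapsto\Delta u_i(t)$, in decreasing order of level. Then $\Delta\dot u$ is constant on each $L_l$. Put $A_l=L_1\cup\dots\cup L_l$ and $D_l=\sum_{i\in A_l}w_i\Delta\dot u_i$, with $A_0=\emptyset$. It follows that $|\Delta\dot u|\le C\sum_l|D_l|$.

Suppose $y_{ij}>0$ for some $i\in A_l$. For $k\sim j$ outside $A_l$ we have $u_k\ge u_i$ and $\Delta u_k<\Delta u_i$. Hence $\tilde u_k>\tilde u_i$, and $\tilde y_{kj}=0$ by \eqref{f2}. Thus a pool that serves $A_l$ in the first solution serves only $A_l$ in the second. Consequently $\sum_{i\in A_l}\Delta a_i\le|\Delta\beta|$. Also $\sum_i\Delta a_i=\sum_j\Delta\beta_j$. With $R=|\Delta\beta|+|\Delta u|$, \eqref{eq-w} gives
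\begin{equation}\label{eq-D}
D_l\le CR\quad(l<p),\qquad|D_p|\le CR .
\end{equation}

Now let $V=\frac12\sum_{i,k}w_iw_k|\Delta u_i-\Delta u_k|$, and write $w(A)=\sum_{i\in A}w_i$. The derivatives of the weights contribute at most $C|\Delta u|$ to $\dot V$. Summation by parts gives
\begin{align*}
\dot V&\le\sum_{l=1}^p(D_l-D_{l-1})\bigl(w(\cC\setminus A_l)-w(A_{l-1})\bigr)+CR\\
&=\sum_{l<p}D_l\bigl(w(L_l)+w(L_{l+1})\bigr)-D_p\,w(A_{p-1})+CR .
\end{align*}
By \eqref{eq-D}, $D_l\le-|D_l|+2CR$, and so $\dot V\le-c|\Delta\dot u|+CR$. Since $V(0)=0$ and $V\ge0$,
\[
\int_0^t|\Delta\dot u|\le C\int_0^t\bigl(|\Delta\beta|+|\Delta u|\bigr).
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-uniq}]
Fix $T$ and put $f(t)=\int_0^t|\Delta\beta|$ for $t\le T$. Lemma \ref{lem-heads} and \eqref{eq-w} give
\[
\sup_{[0,t]}|\Delta u|+\int_0^t|\Delta a|\le Cf(t).
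\]
By \eqref{f3} and Proposition \ref{prop-lip}, $\int_0^t|\Delta y|\le Cf(t)$. Now $X_{ij}(t)=\int_0^t\ind\{u_i(v)\le t\}\,y_{ij}(v)\,dv$ and $y_{ij}\le C\dot u_i$, so
\[
|\Delta X_{ij}(t)|\le\int_0^t|\Delta y_{ij}|+C\int_0^t\ind\{|u_i(v)-t|\le Cf(t)\}\,\dot u_i(v)\,dv\le Cf(t).
\]
By \eqref{f4} and Fubini's theorem, $\Delta\beta_j(t)=\sum_i\int_{[0,t]}\Delta X_{ij}(t-s)\,dg_{ij}(s)$. Hence $\dot f\le Cf$, and $f\equiv0$. Therefore $u=\tilde u$, and $y=\tilde y$ almost everywhere.
\end{proof}

\section{Functional Law of Large Numbers Limit}\label{sec-lln}

\subsection{A Counting Lemma}
For a word $w$ of length $m$ in which the letter $l$ occurs $k_l$ times, let $q(w)=\prod_l(k_l/m)^{k_l}$. We use two facts from the method of types \cite[Section 2.1]{dz}. Every i.i.d.\ law gives $w$ probability at most $q(w)$. Over an alphabet of $d$ letters, a uniformly random rearrangement of $w$ equals $w$ with probability at most $(m+1)^dq(w)$.

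Fix $\ve>0$, a connected subgraph $\Gamma$ with at least one edge, and a compact set $K\subset\cH^\circ(\Gamma)$ of pairs of probability vectors. Let $w$ be a word in the classes of $\Gamma$ and $w'$ a word in its pools, both of length $m$. Call $(w,w')$ \emph{bad} if
\begin{itemize}
\item the FCFS matching of $w$ and $w'$ in $\Gamma$ leaves no letter unmatched;
\item the letter frequencies $(a,\beta)$ lie in $K$; and
\item the vector $M$ of match counts satisfies $|M/m-r^\Gamma(a,\beta)|>\ve$.
\end{itemize}
Let $\cB_m(\eta)$ be the set of pairs obtained from a bad pair of length $m$ by at most $\eta m$ insertions and deletions of letters.

\begin{lemma}\label{lem-count}
There is $\eta=\eta(\Gamma,K,\ve)\in(0,1/2)$ such that, for all large $m$,
\[
\sum_{(w,w')\in\cB_m(\eta)}q(w)q(w')\le e^{-\eta m}.
\]
\end{lemma}

\begin{proof}
Fix $(a^0,\beta^0)\in K$, and let $c$ be the constant in \eqref{eq-conc} for this point and $\ve/2$. Consider a bad pair with frequencies in a small enough neighbourhood of $(a^0,\beta^0)$. Then $q(w)q(w')$ is at most $e^{cm/2}$ times the probability that the i.i.d.\ sequences with laws $a^0,\beta^0$ begin with $w,w'$. On that event $M(m)=M$, and $|M/m-r^\Gamma(a^0,\beta^0)|>\ve/2$ by continuity of $r^\Gamma$. These events are disjoint, so such pairs have total weight at most $e^{-cm/2}$. By compactness, all bad pairs together have weight at most $e^{-c'm}$ for some $c'>0$ and all large $m$.

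At most $e^{\omega m}$ pairs arise from a given pair by $\eta m$ edits, where $\omega\to0$ as $\eta\to0$. By uniform continuity of the entropy of a probability vector, these edits multiply $q(w)q(w')$ by at most a factor of the same form. Choose $\eta$ with $2\omega+\eta<c'$.
\end{proof}

\subsection{Estimates for the Pre-limit Processes}
We treat two settings together.
\begin{itemize}
\item[(T)] Assumption \ref{ass-1} holds, $\theta_N=0$, and time runs over $[0,\infty)$.
\item[(S)] Both assumptions hold, $T_N\to\infty$, and $\theta_N$ is uniform on $[0,T_N]$ and independent of the system. All times, including the values of the heads, are measured from $\theta_N$, and time runs over $\R$.
\end{itemize}
Counting processes are regarded as measures on $\R$. For an interval $J$, let $A_i^N(J,v)$ be the number of class $i$ customers that arrive in $J$ and have deadline greater than $v$.

It is convenient to view each first release as the end of a fictitious service, begun at the original time zero and not counted in $X^N$. Attach an independent uniform random variable to every service. List the services in the order in which they begin, with the fictitious ones first. Let $\cG_k$ be generated by $\theta_N$, all customer data, and the durations and uniform variables of the first $k$ services. The starting time $s_k$ of a real service $k$, its edge $(i,j)$, and the release that preceded it are $\cG_{k-1}$-measurable. Its duration has conditional law $G_{ij}$.

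\begin{lemma}\label{lem-est}
The following hold in both settings.
\begin{enumerate}
\item There is $\kappa<\infty$ such that, for every interval $I$ of length one, the variable $S^N=|\ov X^N(I)|+|\ov Y^N(I)|$ satisfies $\E[(S^N)^2]\le\kappa^2$ and $\P(S^N>\kappa)\to0$.
\item For bounded $J$, contained in $[u_0,\infty)$ in setting {\rm(T)}, we have $\ov A_i^N(J,v)\to\int_J\rho_i(v,s)\,ds$ in probability.
\item If $\xi_k$ is $\cG_k$-measurable, $|\xi_k|\le1$ and $\E\sum_k|\xi_k|=O(N)$, then
\[
\frac1N\sum_k\bigl(\xi_k-\E[\xi_k\mid\cG_{k-1}]\bigr)\to0\quad\text{in }L^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $d>0$ with $G_{ij}(d)\le1/2$ on all edges. During an interval of length $d$, each server begins at most one service longer than $d$. So the number of services begun is stochastically at most the number of fair coin tosses needed to see $1+\sum_jn_j^N$ heads. In any interval, the number of releases exceeds the number of services begun by at most $\sum_jn_j^N$. This proves (1).

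Given the arrival times, $A_i^N(J,v)$ is a sum of independent indicators with means $\rho_i(v,s)/\lambda(s)$, which gives (2). In (3) the terms are orthogonal, so the second moment is $O(1/N)$.
\end{proof}

\subsection{Characterisation of Subsequential Limits}

\begin{prop}\label{prop-sub}
In either setting, suppose that $U^N(v)$ is tight for every $v$. Then every subsequence has a further subsequence along which $(U^N,\ov Y^N,\ov X^N)$ converges in distribution, locally uniformly, to a limit $(u,Y,X)$. The limit satisfies \eqref{f1}--\eqref{f4}, with the term $n_jg_j^0$ omitted in setting {\rm(S)}, and $y$ is bounded by a deterministic constant. In setting {\rm(S)},
\begin{equation}\label{eq-L0}
u_i(v)\le v+L_0,\qquad L_0=\sum_jn_j\big/\min_i\lambda_i .
\end{equation}
\end{prop}

For the counting processes in setting (S), local uniform convergence refers to their increments.

\begin{proof}
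By Lemma \ref{lem-est}(1), the measures $\ov X^N$ and $\ov Y^N$ are tight in the vague topology. Pass to a subsequence and use the Skorokhod representation theorem, so that these measures, and $U^N(v)$ for rational $v$, converge almost surely. Enlarge the probability space so that it carries each entire system with its original law.

We shall use countably many statements that hold in probability. By passing to further subsequences we may take them to hold almost surely. In particular, by monotonicity, the convergence in Lemma \ref{lem-est}(2) may be taken locally uniform in $v$ and the endpoints of $J$.

\smallskip\noindent\emph{Step 1: releases.}
Let $I=(t,t']$ have rational endpoints, and apply Lemma \ref{lem-est}(3) to the indicator that service $k$ ends in $I$. The real services of pool $j$ contribute
\[
\sum_i\int\bigl(G_{ij}(t'-s)-G_{ij}(t-s)\bigr)\,\ov X^N_{ij}(ds)
\]
to the scaled sum of conditional means. A density $g$ of bounded variation satisfies
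\begin{equation}\label{eq-dri}
\sum_{l\in\mathbb Z}\ \sup_{[l,l+1]}g<\infty .
\end{equation}
With Lemma \ref{lem-est}(1), this makes the part of the integral over large $|s|$ small in $L^1$, uniformly in $N$. We may therefore pass to the limit. The fictitious services contribute $n_j\int_Ig_j^0$ in setting (T), and nothing in setting (S).

Hence $B_j=\sum_iY_{ij}$ has the density $\beta_j$ given by \eqref{f4}. By \eqref{eq-dri} and Lemma \ref{lem-est}(1), $\beta_j$ is bounded by a deterministic constant. So $Y$ has a bounded density $y$, whose marginals we denote by $(a,\beta)$.

\smallskip\noindent\emph{Step 2: heads.}
Let $v<v'$. The class $i$ customers claimed during $(v,v']$ include all those counted on the left below, and are included among those counted on the right:
\begin{equation}\label{eq-sand}
A_i^N\bigl((U_i^N(v),U_i^N(v')),v'\bigr)\le\sum_jY^N_{ij}(v,v']\le A_i^N\bigl([U_i^N(v),U_i^N(v')],v\bigr).
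\end{equation}
For rational $v,v'$ we obtain in the limit
\[
\int_{u_i(v)}^{u_i(v')}\rho_i(v',s)\,ds\le\int_v^{v'}a_i\le\int_{u_i(v)}^{u_i(v')}\rho_i(v,s)\,ds .
\]
Since $\rho_i$ is continuous and positive, $u_i$ extends to a locally Lipschitz function satisfying \eqref{f1}. By monotonicity, $U^N\to u$ locally uniformly. If $u_i(t)>u_k(t)$ for some $k\sim j$, then $Y^N_{ij}$ has no mass near $t$ for large $N$. This proves \eqref{f2}.

A server holds at most one claim on a future arrival. So the class $i$ customers arriving in $(v,U_i^N(v))$ number at most $\sum_jn^N_j$, which gives \eqref{eq-L0}. A claim on class $i$ at time $v$ leads to a service beginning at $v\vee U_i^N(v-)$. Hence $X_{ij}$ is the image of $Y_{ij}$ under $v\mapsto v\vee u_i(v)$; in setting (S), \eqref{eq-L0} excludes contributions from the remote past. Every service begins at its server's release or at its customer's arrival, so
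\begin{equation}\label{eq-Xlip}
|X(t,t']|\le C(t'-t).
\end{equation}
It remains to prove \eqref{f3}.

\smallskip\noindent\emph{Step 3: most releases occur in uniformly random order.}
Fix a dyadic interval $I=(v,v+\delta]$. For a service begun at $s$ whose duration has density $g$, put $\gamma(s)=\inf_{\tau\in I}g(\tau-s)$. If the service ends at $\tau\in I$, use its uniform variable to declare that release \emph{regular} with probability $\gamma(s)/g(\tau-s)$. Services begun after $v$ have $\gamma(s)=0$.

Condition on $\theta_N$, all customer data and the history of the services up to time $v$. The services in progress then have independent ending times, with densities proportional to $g(\tau-s)$ on $\tau>v$. For each of them, the sub-probability density of a regular ending is constant on $I$. So, given also which of them end regularly, \emph{the regular release times are i.i.d.\ uniform on $I$}.

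Let $R^N(I)$ be the number of other releases in $I$. Service $k$ produces such a release with conditional probability
\[
\int_I\bigl(g(\tau-s_k)-\gamma(s_k)\bigr)d\tau\le\delta\,|dg|(I-s_k).
\]
The sum of these bounds over real services, divided by $N$, is
\[
\delta\sum_{i,j}\int\ov X^N_{ij}(I-s)\,|dg_{ij}|(ds).
\]
By Lemma \ref{lem-est}(1) and \eqref{eq-Xlip}, this converges in $L^1$ to a limit that is at most $C\delta^2$. Adding the fictitious services and using Lemma \ref{lem-est}(3), we may assume that, for every dyadic $I$,
\begin{equation}\label{eq-irr}
\limsup_N\ov R^N(I)\le C\delta\Bigl(\delta+\sum_j|dg_j^0|(I)\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 4: reference words.}
Fix $\Gamma,K,\ve$ and $\eta$ as in Lemma \ref{lem-count}, a dyadic interval $I=(v,v+\delta]$, and an interval $J$ with rational endpoints. Let $\hat w$ list, in order of arrival, the classes of the customers who have a class in $\Gamma$, arrive in $J$, and have deadline greater than $v$. Let $\hat w'$ list, in order of time, the pools of the regular releases in $I$ from pools in $\Gamma$.

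Given the arrival times and the set of listed customers, the letters of $\hat w$ are independent. A customer arriving at $s$ carries the letter $i$ with probability $\rho_i(v,s)/\sum_{k\in\Gamma}\rho_k(v,s)$. Call $(I,J)$ \emph{admissible} if each of these probabilities varies by a factor at most $e^{\eta/4}$ over $s\in J$. By Step 3, conditionally on the customer data, $\hat w'$ is a uniformly random rearrangement of its letters. So for admissible $(I,J)$ and words $w,w'$ of length at most $2m$,
\[
\P(\hat w=w,\ \hat w'=w')\le e^{\eta m/2}(2m+1)^{|\cS|}q(w)q(w').
\]
By Lemma \ref{lem-count}, the probability of the event
\begin{equation}\label{eq-typ}
(\hat w,\hat w')\notin\bigcup_{m\ge\sqrt N}\cB_m(\eta)
\end{equation}
tends to one.

For each $\Gamma$, let $K$ range over a countable family whose relative interiors cover the pairs of probability vectors in $\cH^\circ(\Gamma)$. Let $\ve$ range over the positive rationals. We may then assume that, almost surely, for every such $\Gamma,K,\ve$ and every admissible $(I,J)$, \eqref{eq-typ} holds for all large $N$.

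\smallskip\noindent\emph{Step 5: the averaging principle.}
Fix a sample point with all the above properties. Almost every $t$ is a Lebesgue point of $y$ and a continuity point of all $g_j^0$, at which $u$ is differentiable, \eqref{f1} and \eqref{f2} hold, and $\dot u_i=\dot u_k$ whenever $u_i=u_k$. Fix such a $t$, and a component $\Gamma$ of $(a(t),\beta(t))$ that has an edge.

The sum $\sum_{i,j}x_{ij}(u_i(t)-\min_{k\sim j}u_k(t))$ depends on the flow $x$ only through its marginals, and it vanishes for $x=y(t)$. So every edge of $\cE_0$ attains the minimum in \eqref{f2}. Hence all classes of $\Gamma$ have the same $u_i(t)$, and therefore the same $\dot u_i(t)$, which is positive by \eqref{f1}.

Let $I=(v,v+\delta]$ be a small dyadic interval containing $t$. Consider the claims made during $I$ along edges of $\Gamma$, and let $m$ be their number. Let $w$ list their customers' classes in order of arrival, and $w'$ their servers' pools in order of release. These claims form exactly the FCFS matching of $w$ and $w'$. Indeed, a listed customer who is claimed by a later release was unclaimed, and had not reached its deadline, at every earlier release. So no listed server passes over a compatible listed customer that is still unmatched.

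In what follows $N\to\infty$ first and then $\delta\to0$. The match counts of $(w,w')$ are $N\delta(y_{ij}(t)+o(1))$. As $y(t)$ is supported on $\cE_0$, the letter counts are $N\delta(a_i(t)+o(1))$ and $N\delta(\beta_j(t)+o(1))$. In particular $m\ge cN\delta$.

For the same reason, only $No(\delta)$ claims during $I$ use an edge with exactly one endpoint in $\Gamma$. Together with \eqref{eq-irr}, this shows that $w'$ and $\hat w'$ differ by $No(\delta)$ insertions and deletions.

Next pick a class $i$ of $\Gamma$. Choose $J\subset(u_i(v),u_i(v+\delta))$ with rational endpoints within $\delta^2$ of the endpoints of that interval. For every class $k$ of $\Gamma$, the interval $(u_k(v),u_k(v+\delta))$ differs from $J$ by a set of length $o(\delta)$. Since $\ov F_k$ is Lipschitz, only $NO(\delta^2)$ customers arrive in $J$ and have their deadline in $I$. The inclusions behind \eqref{eq-sand} now show that $w$ and $\hat w$ also differ by $No(\delta)$ insertions and deletions.

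Fix a rational $\ve>0$, and a set $K$ whose relative interior contains the normalised restriction of $(a(t),\beta(t))$ to $\Gamma$. For small $\delta$ the pair $(I,J)$ is admissible. For large $N$, moreover, $m\ge\sqrt N$, the frequencies of $(w,w')$ lie in $K$, and $(\hat w,\hat w')$ is within $\eta m$ edits of $(w,w')$. By \eqref{eq-typ}, $(w,w')$ is not bad. So its match frequencies are within $\ve$ of $r^\Gamma$ of its letter frequencies.

Let $N\to\infty$, $\delta\to0$ and $\ve\to0$. We conclude that, on $\Gamma$, the flow $y(t)$ equals $r^\Gamma$ of its marginals. By Lemma \ref{lem-comp}, this is \eqref{f3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-lln}]
Work in setting (T). Every customer counted in $A_i^N([u_0,U_i^N(v)),v)$ has been claimed by time $v$. As $\int^\infty\rho_i(v,s)\,ds=\infty$, parts (1) and (2) of Lemma \ref{lem-est} show that $U^N(v)$ is tight. No claim has been made at time zero and $\rho_i>0$, so $U_i^N(0)\to u_0$. By Proposition \ref{prop-sub}, subsequential limits exist and solve the fluid equations. By Theorem \ref{th-uniq} they all equal one deterministic solution, and convergence in probability follows.
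\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-other}]
The queue length $Q_i^N(t)$ lies between $A_i^N((U_i^N(t),t],t)$ and $A_i^N([U_i^N(t),t],t)$, and $I_j^N=\sum_i(Y^N_{ij}-X^N_{ij})$. This gives the first two limits. For the third, assume $|f|\le1$. Apply Lemma \ref{lem-est}(3) with $\xi_k=f(t-s_k)$ if service $k$ is on the edge $(i,j)$ and in progress at time $t$, and $\xi_k=0$ otherwise.
\end{proof}

\section{Long-Run Behaviour and Equilibria}\label{sec-long}

\subsection{Stationary Limits}

\begin{lemma}\label{lem-stat}
In setting {\rm(S)}, $U^N(v)$ is tight for every $v$, and every limit in Proposition \ref{prop-sub} is a stationary solution.
\end{lemma}

\begin{proof}
The argument for \eqref{eq-L0}, with Lemma \ref{lem-est}(2), gives $\P(U_i^N(v)>v+L_0+1)\to0$. So the heads are tight from above.

Let $D^N(L)$ be the number of servers with no release in $(v-L,v]$. Only $o(N)$ servers, in mean, are not yet on duty at time $v$. With probability tending to one, every other server counted in $D^N(L)$ is in a service that began by time $v-L+L_0+1$ and is unfinished at $v$. By Lemma \ref{lem-est}(1), the mean number of such services is at most
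\[
\kappa N\sum_{l\ge0}\max_{i,j}\ov G_{ij}(L-L_0-1+l).
\]
The service times have finite means, and so for every $\ve>0$,
\begin{equation}\label{eq-DN}
\lim_{L\to\infty}\limsup_N\P\bigl(D^N(L)>\ve N\bigr)=0 .
\end{equation}

Suppose $U_i^N(v)<v-L-L'$, and take $j\sim i$. Pool $j$ has at least $n_j^N-D^N(L)$ releases in $(v-L,v]$. Each of them claims a customer who has already arrived and whose patience exceeds $L'$. In original time, such a customer arrives by $T_N+v$. Its claim falls in the random window with probability at most $L/T_N$. So the mean number of these claims is at most $CNL\max_k\ov F_k(L')$. Choosing first $L$ and then $L'$ large, we obtain tightness from below.

The laws of $\theta_N$ and $\theta_N+s$ merge in total variation, so any limit is invariant under time shifts. To prove \eqref{eq-mass}, take $v=t$. A server that has a release in $(t-L,t]$ has exactly one such release whose ensuing service is unfinished at time $t$. By Lemma \ref{lem-est}(3), the scaled number of these releases in pool $j$ converges to the right side of \eqref{eq-mass} with lower limit $t-L$. Now let $L\to\infty$ and use \eqref{eq-DN}. This proves \eqref{eq-mass} for rational $t$, and by continuity for all $t$.
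\end{proof}

\begin{proof}[Proof of Theorem \ref{th-long}(1)]
In original time, $|X^N(T)-Y^N(T)|\le\sum_jn_j^N$. With Lemma \ref{lem-est}(1), this gives
\begin{equation}\label{eq-ces}
\E\left|\frac{\ov X^N(T)}{T}-\frac1T\int_0^T\ov Y^N(\theta,\theta+1]\,d\theta\right|\le\frac CT .
\end{equation}
For $T=T_N$, the mean of the second term is $\E[\ov Y^N(0,1]]$ in setting (S). These variables are bounded in $L^2$. The claim follows from Lemma \ref{lem-stat} and \eqref{f3}.
\end{proof}

\subsection{Pool-Dependent Service Times}
In this subsection $G_{ij}=G_j$, with density $g_j$ and mean $m_j$.

\begin{lemma}\label{lem-entropy}
For every stationary solution, almost surely, $z(t)$ and $y(t)$ are constant in $t$ (up to a null set of times) and form an equilibrium.
\end{lemma}

\begin{proof}
Put $\sigma_j(v)=v\vee\min_{i\sim j}u_i(v)$. By \eqref{f2}, the measure $\sum_iX_{ij}$ is the image of $\beta_j(v)\,dv$ under $\sigma_j$. Almost everywhere, $\dot\sigma_j=1$ where $\sigma_j(v)=v$. Where $\sigma_j(v)>v$, each $i$ with $y_{ij}>0$ has $z_i>0$ and $\dot\sigma_j=\dot u_i=a_i/\lambda_i$. In both cases $\beta_j\le C\dot\sigma_j$. Hence $\sum_iX_{ij}$ has a bounded density $b_j$, and
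\[
b_j(\sigma_j)\,\dot\sigma_j=\beta_j,\qquad\beta_j=g_j*b_j .
\]

Let $\Phi(x)=x\log x$. A change of variables gives
\[
\int_{\sigma_j(s)}^{\sigma_j(t)}\Phi(b_j)=\int_s^t\bigl(\Phi(\beta_j)-\beta_j\log\dot\sigma_j\bigr),
\]
with the integrand on the right read as zero where $\beta_j=0$. Since $\Phi(x)\ge x-1$,
\[
\sum_j\beta_j\log\dot\sigma_j=\sum_i\lambda_i\ind\{z_i>0\}\,\Phi(\dot u_i)\ge\frac{d}{dv}\sum_i\lambda_iz_i^+ .
\]
The functions $z_i^+$, $\sigma_j(v)-v$ and $b_j$ are bounded. Therefore
\[
\sum_j\int_s^t\bigl(\Phi(b_j)-\Phi(\beta_j)\bigr)\le C
\]
uniformly in $s<t$. Replacing $\Phi(b_j)$ by $g_j*\Phi(b_j)$ changes its integral by at most $2m_j\|\Phi(b_j)\|_\infty$. Thus
\[
\sum_j\int_\R\bigl(g_j*\Phi(b_j)-\Phi(g_j*b_j)\bigr)\le C .
\]
Each integrand is a continuous stationary process, and is non-negative by Jensen's inequality. It must vanish identically. By strict convexity, for every $t$ the function $b_j(t-\cdot)$ is almost everywhere constant on $\{g_j>0\}$. This set contains an interval. So $b_j$, and hence $\beta_j$, is constant.

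With these constants $\beta_j$, define
\[
\Psi(z)=\sum_j\beta_j\min_{i\sim j}z_i-\sum_i\lambda_i\int_0^{z_i}\ov F_i(-s)\,ds .
\]
By \eqref{f2} and then \eqref{f1}, almost everywhere,
\[
\frac{d}{dt}\Psi(z(t))=\sum_i\bigl(a_i-\lambda_i\ov F_i(-z_i)\bigr)\dot z_i=\sum_i\lambda_i\ov F_i(-z_i)\,\dot z_i^2 .
\]
A stationary non-decreasing process is constant, so $\dot z=0$. Now \eqref{f1}, \eqref{f3} and \eqref{eq-mass} reduce to \eqref{eq-equil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-long}(2)]
An equilibrium exists by Lemmas \ref{lem-stat} and \ref{lem-entropy}. Let $(z,x)$ and $(z',x')$ be two equilibria. Put $\zeta_j=\min_{i\sim j}z_i$, and define $\zeta'$ likewise. Then $a\cdot z=\beta\cdot\zeta$ and $a\cdot z'\ge\beta\cdot\zeta'$, and the same holds with the roles exchanged. Hence
\[
\sum_i(a_i-a_i')(z_i-z_i')\le\sum_j(\beta_j-\beta_j')(\zeta_j-\zeta_j').
\]
Each term on the left is non-negative, because $a_i=\lambda_i\ov F_i(-z_i)$ is non-decreasing in $z_i$. Each term on the right is non-positive, because $\beta_j=n_j/(m_j+\zeta_j^+)$. So all terms vanish. This forces $a=a'$ and $\beta=\beta'$, and then $x=x'$. Call this flow $x^*$.

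By Lemmas \ref{lem-stat} and \ref{lem-entropy}, $\ov Y^N(0,1]\to x^*$ in probability in setting (S), for every sequence $T_N\to\infty$. By Lemma \ref{lem-est}(1) the convergence holds in $L^1$. The theorem follows from \eqref{eq-ces}.
\end{proof}

\subsection{Failure of the Staffing Rule}
The idea is to find an asymmetric choice of $\beta$ for which the rule prescribes a symmetric system. Call a strictly positive flow an \emph{FCFS flow} if it equals $r$ of its marginals. Two operations produce new FCFS flows.
\begin{itemize}
\item A class may be split into two classes with the same compatible pools, with all its flows divided in one fixed proportion. In the infinite matching model this merely adds independent labels to the customers.
\item FCFS flows on two disjoint graphs may be joined by a single edge carrying any positive flow, and one of the graphs may be a single vertex. Indeed, the difference $\nabla_eh$ along the new edge is a free coordinate in \eqref{eq-cone}. The density factorises, and \eqref{eq-slice} applies.
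\end{itemize}

\begin{proof}[Proof of Theorem \ref{th-counter}]
Start with classes $1,2,3$ and pools $1,2,3$, where $i\sim j$ if and only if $i\ne j$. Put $d_i=|a|-a_i-\beta_i$. In Lemma \ref{lem-pi}, the ordering $u_i<u_k<u_l$ has probability proportional to $1/(d_ia_l)$. So \eqref{eq-r} gives the known formula (see \cite{abw})
\[
r_{ij}=\frac{\beta_j}{Z}\left(\frac{a_i(|a|-a_i)}{d_i}+\frac{a_ia_j}{d_j}\right),\qquad
Z=\sum_k\frac{a_k(|a|-a_k)}{d_k}.
\]
For $a=(24,24,32)$ and $\beta=(14,42,24)$ we find $Z=192$ and $r_{12}=16$. For $a=(24,24,144)$ and $\beta=(28,140,24)$ we find $Z=2304/5$ and $r_{12}=15$. The graph has one cycle, so the marginals determine the other rates.

Split class $3$ into classes $3$ and $4$, in proportion $1:1$ in the first case and $1:8$ in the second. Then attach a new pool $0$ to class $4$. We obtain the two FCFS flows $x$ and $x'$ in the table below. The last row defines weights $\ell_{ij}$.
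\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccccc}
ij&12&13&21&23&31&32&41&42&40\\ \hline
x&16&8&8&16&3&13&3&13&128\\
x'&15&9&9&15&\frac{19}{9}&\frac{125}{9}&\frac{152}{9}&\frac{1000}{9}&16\\
\ell&99&1&1&1&\frac{67}{4}&1&1&1&1
\end{array}
\]
Both flows have class totals $(24,24,16,144)$. For both, the sums $\sum_ix_{ij}\ell_{ij}$ for $j=1,2,3$ equal $245/4$, $1610$ and $24$.

Take two copies of this graph and identify their pools $0$. Put $x$ on the first copy and $x'$ on the second. The two edges at pool $0$ are bridges, so this is an FCFS flow. Let $(a,\beta)\in\cH^\circ$ be its marginals.

Let all patience times be exponential with mean one, with tail $\ov F$. Let class $i$ arrive in a Poisson stream of rate $Na_i/\ov F(-z)$. Let service times be exponential with means
\[
m_{ij}=(1+z^+)\ell_{ij}-z^+\ge1 .
\]
The staffing rule gives $n_0=144(1+z^+)$ and, in \emph{both} copies,
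\[
(n_1,n_2,n_3)=(1+z^+)\,(245/4,\ 1610,\ 24).
\]
With $n_j^N=\lceil Nn_j\rceil$, the dynamics of the $N$th system are invariant under exchange of the copies.

Once all servers are on duty, the system is a countable Markov chain. Its state is the ordered list of waiting classes, the ordered list of idle pools, and the number of services on each edge. The number waiting is dominated by an $M/M/\infty$ queue. Any fixed empty state can be reached from every state: occupy all servers, let the queue abandon, and complete the services in the required order. Hence the chain has a single closed class, which is positive recurrent and is reached almost surely.

The long-run rates therefore exist, are deterministic and do not depend on the initial state. By symmetry they are equal on the two edges at pool $0$, for every $N$. The rates predicted by the rule on these edges are $128$ and $16$.
\end{proof}

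\appendix

\section{Equivalence of the Two Descriptions of the Policy}\label{app}

Service durations and first release times have densities. So, almost surely, no release coincides with another release, an arrival or a deadline. By the proof of Lemma \ref{lem-est}(1), which applies to either description, there are finitely many releases in bounded intervals. Under FCFS--ALIS, each service begins at the later of its server's release and its customer's arrival. It remains to show that each release is followed by the service of the customer specified in Section \ref{subs-aux}.

Suppose this holds for all releases before the one at time $v$, and let $c$ be the customer specified at $v$. Then $c$ is not served through an earlier release. Every compatible customer preceding $c$ is either served through an earlier release or has deadline less than $v$.

If $c$ arrives before $v$, then $c$ is waiting at time $v$ and none of these predecessors is. So FCFS selects $c$.

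If $c$ arrives after $v$, the server takes none of the predecessors and is idle when $c$ arrives. Any compatible server that had been idle longer would stem from an earlier release, and ALIS would then serve $c$ through an earlier release. This has been excluded. So ALIS assigns $c$ to the server released at $v$, which completes the induction.

\end{document}
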